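\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Ham}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Coherent condensation from a $2\times2$ matrix:\\[1mm]
a short proof of the Biasi--G\'erard energy cascades}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Biasi and G\'erard found two families of resonant Hamiltonian systems, Z and Y, whose spectra develop the power laws $n^{-3/2}$ and $n^{-5/2}$ in finite time. We give a short proof of their results, based on a single change of coordinates on their invariant manifold. In these coordinates the Z-flow is the exponential of a constant $2\times2$ Hermitian matrix, and condensation is the vanishing of one component of a rotating vector. The Y-flows all become the same three cubic equations, which contain no parameter. The criteria for blow-up, the growth rates of Sobolev norms, the self-similar spike and the cusp follow for every member of the respective family.
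\end{abstract}

\section{Introduction}

A nonlinear wave that starts out smooth may send its energy to arbitrarily short scales in finite time. Models in which this can be followed exactly are rare, and it is useful to know why they are solvable. This work answers that question for the explicit cascades of Biasi and G\'erard \cite{BG}, and the answer removes most of the computation from their derivation.

\subsection{Fully resonant Hamiltonian systems}

The equations under study are
\begin{equation}\label{eq:res}
i\dot\alpha_n=\sum_{\substack{m,k,j\ge0\\ n+m=k+j}}C_{nmkj}\,\bar\alpha_m\alpha_k\alpha_j,\qquad n\ge0,
\end{equation}
with real couplings satisfying $C_{nmkj}=C_{mnkj}=C_{kjnm}$. Their particle number, energy and Hamiltonian are
\begin{equation}\label{eq:NEH}
N=\sum_n|\alpha_n|^2,\qquad E=\sum_n n|\alpha_n|^2,\qquad
\Ham=\frac12\sum_{n+m=k+j}C_{nmkj}\bar\alpha_n\bar\alpha_m\alpha_k\alpha_j=\frac i2\sum_n\bar\alpha_n\dot\alpha_n .
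\end{equation}
As in \cite{BG}, we define $S$ by $2\Ham=N^2+ES$. The Sobolev norms and the profile in position space are
\[
H^\xi=\Big(\sum_n(n+1)^{2\xi}|\alpha_n|^2\Big)^{1/2},\qquad u(t,\theta)=\sum_n\alpha_n(t)e^{in\theta}.
\]

\subsection{Energy cascades and condensation}

A \emph{$\gamma$-cascade} is a solution whose spectrum $|\alpha_n|^2$ has a tail proportional to $n^\gamma e^{-n\eps(t)}$, with $\eps(t)\to0$. \emph{Coherent condensation} means that $|\alpha_n|^2\to N\delta_{n0}$ while the phases of the modes $n\ge1$ depend affinely on $n$.

The exact study of these processes goes back to the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG}. Its deformations in \cite{Xu,BE} have explicit cascades that take infinite time. Biasi \cite{Biasi} gave a system that condenses in finite time, and \cite{BG} extended it to the Z-family and introduced the Y-family. More recently, Biasi, Cownden, Evnin and Iturbe Jabaloyes \cite{BCEI} constructed and analyzed a much larger class of systems, with mostly random couplings, that preserve an ansatz of the same form. We do not treat that larger class.

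The method of \cite{Biasi,BG} has four steps. One derives three nonlinear equations whose coefficients involve a generating function, eliminates variables to reach a particle in a potential, integrates its motion, and recovers three phases by further quadratures. For the Z-family we replace these steps by the Leibniz rule and a matrix exponential. For the Y-family we keep the idea of counting the roots of a quartic \cite{BG}, but the equations and the quartic are now the same for the whole family and are obtained in a few lines. Our only special-function inputs are Stirling's formula, the functional equation of the Fuss--Catalan series, and the expansion of the polylogarithm at $1$.

\section{Main results}

Fix a real number $s>1$ and put
\[
\sigma=s-1,\qquad d_n=1+\frac{\sigma n}2,\qquad A_n=f_n^2=\frac{\Gamma(sn+1)}{\Gamma(\sigma n+2)\,n!},\qquad x_c=\frac{\sigma^\sigma}{s^s},
\]
with $f_n>0$. The two families of \cite{BG} are
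\[
C^Z_{nmkj}=d_{n+m}\frac{f_nf_mf_kf_j}{A_{n+m}},\qquad
C^Y_{nmkj}=\sqrt{d_nd_md_kd_j}\;\frac{f_nf_mf_kf_j}{A_{n+m}}\;\mathbf 1_{\{nmkj=0\}}.
\]
Write $\alpha_n=f_n\beta_n$ for Z and $\alpha_n=f_n\beta_n/\sqrt{d_n}$ for Y. In both cases, \emph{the manifold} is the set of states
\begin{equation}\label{eq:man}
\beta_0=b,\qquad \beta_n=c\,p^{n-1}\quad(n\ge1),\qquad c\ne0,\quad |p|^2<x_c .
\end{equation}
The omitted states with $c=0$ are stationary. Stirling's formula gives $A_nx_c^n=a\,n^{-3/2}(1+O(1/n))$, where $a=\sqrt{s/(2\pi\sigma^3)}$. For $p\neq0$ and $n\ge1$ we can therefore write
\begin{equation}\label{eq:tail}
\alpha_n=\rho e^{i\psi}\,\ell_n\,e^{-n\eps/2+in\phi},\qquad p=\sqrt{x_c}\,e^{-\eps/2+i\phi},\qquad \ell_n=n^{\gamma/2}\big(1+O(1/n)\big),
\end{equation}
with $\rho>0$ and a fixed positive sequence $\ell_n$. For Z we have $\gamma=-3/2$ and $\rho e^{i\psi}=\sqrt a\,c/p$. For Y we have $\gamma=-5/2$ and $\rho e^{i\psi}=\sqrt{2a/\sigma}\,c/p$.

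The two theorems below are the main results of \cite{BG}, in precise form. We write $\tau=T-t$ for the time left before blow-up, and $\eta=\theta+\phi(t)$, reduced to $[-\pi,\pi]$. The letter $C$ denotes positive constants that may depend on $\xi$ and on the solution.

\subsection{Results on $-3/2$-cascades and coherent condensation}

\begin{theorem}\label{th:Z}
The Z-flow preserves the manifold, and is given there explicitly by \eqref{eq:coord} and \eqref{eq:flow}.
\begin{enumerate}
\item[(i)] If $S\ne2\sigma N$, the solution is global, its amplitudes $|\alpha_n|$ are periodic or constant, and all its Sobolev norms are bounded. If $S=2\sigma N$, it condenses at a finite time $T>0$. Condensing solutions exist for every $N,E>0$.
\item[(ii)] Each condensing solution is a $-3/2$-cascade, with
\[
\eps\sim\tfrac12s\sigma N^2E^2\tau^4,\qquad \rho^2\sim E\sqrt{\eps/\pi},\qquad H^\xi\sim C\tau^{2(1-2\xi)}\quad(\xi>1/2).
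\]
\item[(iii)] For such a solution, uniformly in $\theta$ as $t\to T$,
\[
|u(t,\theta)|^2=\Big|\sqrt N+i\,(2/\pi)^{1/4}\,\Gamma(1/4)\sqrt E\,\big(1-2i\eta/\eps\big)^{-1/4}\Big|^2+o(1).
\]
\end{enumerate}
\end{theorem}

Part (iii) describes a flat background of height $N$ carrying a spike centered at $\theta=-\phi(t)$. The width of the spike is of order $\tau^4$, and its central value tends to $N+\sqrt{2/\pi}\,\Gamma(1/4)^2E$.

\subsection{Results on $-5/2$-cascades and structure formation}

Let $K=(s+1)E/2$, $E_c=2sN/\sigma$, $B(q)=N-E+Kq$, and
\begin{equation}\label{eq:P}
P(q)=4K^3q(1-q)^2B(q)-\Big(\Ham-\tfrac12B(q)^2-2K(1-q)B(q)\Big)^2 .
\end{equation}
Note that $B(1/s)=N(1-E/E_c)$. As a function of $S$, the value $P(1/s)$ is a concave quadratic. For $0<E<E_c$ its zeros are
\[
S_\pm=\frac{\sigma}{s^2}\Big(s(2s+1)N-\frac{\sigma(4s+3)}4E\pm\sqrt{\sigma(s+1)^3E(E_c-E)}\Big).
\]

\begin{theorem}\label{th:Y}
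The Y-flow preserves the manifold, on which $0<E<E_c$.
\begin{enumerate}
\item[(i)] A solution is a $-5/2$-cascade at a finite time $T>0$ if and only if
\[
\text{\rm(a)}\quad S_-<S<S_+,\qquad\text{or}\qquad\text{\rm(b)}\quad S\in\{S_-,S_+\}\ \text{ and }\ P'(1/s)<0.
\]
Otherwise it is global, with bounded Sobolev norms. All values $0<E<E_c$, $S_-<S<S_+$ occur, and \eqref{eq:ex} is an elementary cascade for every $s$.
\item[(ii)] Along a cascade,
\[
|\alpha_0|^2\to N\Big(1-\frac E{E_c}\Big),\qquad
|\alpha_n|^2\to\frac{\sigma^2K}{s}\,\frac{A_nx_c^n}{d_n}\quad(n\ge1),\qquad
\rho^2\to\frac{(s+1)E}{\sqrt{2\pi s\sigma}} .
\]
The norms with $\xi<3/4$ stay bounded, and $(H^{3/4})^2\sim C\log(1/\tau)$. For $\xi>3/4$, we have $(H^\xi)^2\sim C\tau^{3-4\xi}$ in case {\rm(a)} and $(H^\xi)^2\sim C\tau^{6-8\xi}$ in case {\rm(b)}.
\item[(iii)] Along a cascade, $u(t,\cdot)$ converges uniformly to a profile with a cusp at $\theta_*=-\phi(T)$:
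\[
u(T,\theta_*+\eta)=u(T,\theta_*)+\Gamma(-1/4)\,\rho(T)e^{i\psi(T)}(-i\eta)^{1/4}+O(|\eta|).
\]
\end{enumerate}
\end{theorem}

The rates in (ii) concern the squared norms, which are the sums evaluated in Section~4 of \cite{BG}. The potential used there is $V(F)=-P(q)/(K^2(1-q)^4)$ with $F=q/(1-q)$, so (b) is the boundary condition $V'(F_c)>0$ of that paper.

\section{The Z-Hamiltonian systems: $-3/2$-cascades \& a linear flow}

\subsection{Local well-posedness}

We shall construct the solutions on the manifold directly. The next proposition is used only to know that there are no others with the same data.

\begin{proposition}\label{prop:wp}
Let $\xi>3/2$. For either family, data with $H^\xi<\infty$ generate a unique solution with $C^1$ components and bounded $H^\xi$ norm, on a time interval whose length depends only on a bound for the initial norm. It conserves $N$, $E$ and $\Ham$.
\end{proposition}

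Appendix~\ref{app} proves this for both families at once. In \cite{BG}, the Y-family is treated for $\xi>2$.

\subsection{Coordinates on the invariant manifold}\label{sec:coord}

This subsection applies to both families. The series $F(x)=\sum_{n\ge1}A_nx^n$ satisfies $F=x(1+F)^s$ \cite[\S5.4]{GKP}. Taking the logarithmic derivative gives $xF'(1-\sigma F)=F(1+F)$. This is $xF'-F=F^2+\frac\sigma2x(F^2)'$, whose coefficients read
\begin{equation}\label{eq:conv}
d_n\sum_{k=1}^{n-1}A_kA_{n-k}=(n-1)A_n\qquad(n\ge1).
\end{equation}
With $q=F/(1+F)$, the functional equation becomes $x=q(1-q)^\sigma$. The right side increases from $0$ to $x_c$ on $[0,1/s]$. By continuity, $x\in[0,x_c)$ corresponds bijectively to $q\in[0,1/s)$.

This suggests factoring $p$ in the same way as $x=|p|^2$. We set $p=zv^\sigma$ and $c=yv^s$, so that
\begin{equation}\label{eq:coord}
\boxed{\ \beta_0=b,\qquad \beta_n=y\,z^{n-1}v^{\sigma n+1}\ \ (n\ge1),\qquad |z|^2=q<\frac1s,\qquad |v|^2=1-q.\ }
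\end{equation}
Every state \eqref{eq:man} has this form, with $v>0$ and $y\ne0$. During the evolution we let $v$ be complex, and define its powers by a continuous logarithm.

Consider the weights $w_n=A_nq^{n-1}(1-q)^{\sigma n+1}=A_nx^n/F$, $n\ge1$. Their sum is $1$, and their mean is $\mu=xF'/F=1/(1-sq)$. Hence
\begin{equation}\label{eq:mom}
\sum w_n=1,\qquad \sum(\sigma n+1)w_n=s\mu|v|^2,\qquad \sum(n-1)w_n=s\mu|z|^2 .
\end{equation}
They enter the equations through
\begin{equation}\label{eq:w}
A_n|\beta_n|^2=|y|^2w_n,\qquad A_n\bar\beta_np^n=\frac{\bar yz}{v}\,w_n\qquad(n\ge1).
\end{equation}
For integer $s$, $w_n$ is the classical law of the size of a branching process with binomial$(s,q)$ offspring \cite{Dwass}, and $q=1/s$ is its critical point. We do not need this interpretation.

Finally, let $Q_n=(d_n/A_n)\sum_{k=0}^nA_kA_{n-k}\beta_k\beta_{n-k}$. Then $Q_0=b^2$. For $n\ge1$, \eqref{eq:conv} shows that this convolution is a derivative:
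\begin{equation}\label{eq:Q}
Q_n=\Big((\sigma n+2)\,b+(n-1)\frac{yv}{z}\Big)\beta_n=D(v\beta_n),\qquad D:=b\,\partial_v+y\,\partial_z .
\end{equation}
Here and below, $1/z$ only multiplies terms that contain a factor $z$, so the formulas also hold at $z=0$.

\subsection{Explicit solutions}

Group the variables into the column vectors $U=(b,y)^{\mathsf T}$ and $W=(v,z)^{\mathsf T}$. For the Z-family, \eqref{eq:w} gives $N=|U|^2$ and $E=\mu|y|^2$. The second relation can be written as
\begin{equation}\label{eq:constr}
|y|^2+sE|z|^2=E .
\end{equation}

\begin{proposition}\label{prop:lin}
Let $E>0$, and let $U_0,W_0\in\mathbb C^2$ satisfy \eqref{eq:constr} and $|W_0|=1$. Put
\begin{equation}\label{eq:flow}
L=U_0U_0^*+sE\,W_0W_0^*,\qquad U(t)=e^{-itL}U_0,\qquad W(t)=e^{-it(L-sE)}W_0 .
\end{equation}
Then \eqref{eq:constr} holds for all $t$, and \eqref{eq:coord} solves the Z-system on every interval where $y\ne0$. This solution has energy $E$, and $S=2s|U^*W|^2$.
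\end{proposition}

\begin{proof}
We have $|U|^2=N$ constant, $|W|=1$, and $UU^*+sE\,WW^*=e^{-itL}Le^{itL}=L$. The lower right entry of the last identity is \eqref{eq:constr}. So where $y\neq0$ we have $q<1/s$ and $\mu|y|^2=E$. The same identity turns \eqref{eq:flow} into
\begin{equation}\label{eq:UW}
i\dot U=NU+sE\,(W^*U)\,W,\qquad i\dot W=(U^*W)\,U .
\end{equation}

The Z-system reads $i\dot\beta_n=\sum_{m\ge0}A_m\bar\beta_mQ_{n+m}$. For $n\ge1$ we have $\beta_{n+m}=p^m\beta_n$, so \eqref{eq:Q} and the Leibniz rule give
\[
Q_{n+m}=D(vp^m\beta_n)=vp^m\,D\beta_n+\big((\sigma m+1)\,b\,p^m+m\beta_m\big)\beta_n .
\]
Summing by \eqref{eq:mom} and \eqref{eq:w},
\[
\sum_{m\ge0}A_m\bar\beta_mQ_{n+m}=(\bar bv+\bar yz)\,D\beta_n+\Big(|b|^2+E+sE\,\frac{b\bar vz}{y}\Big)\beta_n .
\]
By \eqref{eq:UW}, the first term is $i(\dot v\,\partial_v+\dot z\,\partial_z)\beta_n$. The second is $i(\dot y/y)\beta_n$, because $|b|^2+E=N+sE|z|^2$. Their sum is $i\dot\beta_n$. For $n=0$, the same formulas give
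\[
\sum_{m\ge0}A_m\bar\beta_mQ_m=|b|^2b+|y|^2\sum_{m\ge1}w_m\Big((\sigma m+2)b+(m-1)\frac{yv}z\Big)=Nb+sE(\bar vb+\bar zy)v=i\dot b .
\]
Lastly, $\dot\beta_n=\big(\dot y/y+(\sigma n+1)\dot v/v+(n-1)\dot z/z\big)\beta_n$ for $n\ge1$. Thus \eqref{eq:NEH} and \eqref{eq:mom} yield
\[
2\Ham=iU^*\dot U+isE\,W^*\dot W=N^2+2sE|U^*W|^2 .\qedhere
\]
\end{proof}

Equations \eqref{eq:UW} are the spinor form of two classical spins with Heisenberg coupling, and \eqref{eq:flow} is their familiar precession about the total spin. Exponentials of fixed self-adjoint operators also appear in the explicit formula for the cubic Szeg\H{o} equation \cite{GG2}, where they come from Lax pairs.

\subsection{Coherent condensation}

We prove Theorem~\ref{th:Z}(i). The question is whether $y$ vanishes, that is, whether $U(t)$ becomes parallel to $e_1=(1,0)^{\mathsf T}$. From \eqref{eq:constr} and \eqref{eq:flow},
\[
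L_{22}=E,\qquad L_{11}=N+\sigma E,\qquad U^*LU=N^2+\tfrac12ES,\qquad \det L=E\big(sN-\tfrac12S\big).
\]
If $y$ vanishes at some time, then $U^*LU=NL_{11}$, which says $S=2\sigma N$. For any other $S$ the solution is therefore global. Since $e^{-itL}$ is periodic up to a scalar phase, $|b|$, $|y|$ and $q$ are periodic or constant. So $q$ stays away from $1/s$, and every Sobolev norm is bounded.

Now let $S=2\sigma N$. Then $\det L=NE$, so $|L_{21}|^2=\sigma E^2$, and the eigenvalues of $L$ differ by $2\Omega$, where
\[
\Omega^2=\tfrac14(N+sE)^2-NE>0 .
\]
The unit vectors $U/\sqrt N$ and $e_1$ give the same value to the quadratic form of $L$. Their two coordinates in an orthonormal eigenbasis thus have the same moduli. The relative phase of the coordinates of $U$ turns at speed $2\Omega$, so $U(T)$ is parallel to $e_1$ at some first time $T>0$. Then $y(t)=(e^{i\tau L})_{21}\,b(T)$, and \eqref{eq:constr} gives
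\begin{equation}\label{eq:sin}
1-sq=\frac{|y|^2}{E}=\sigma NE\,\frac{\sin^2\Omega\tau}{\Omega^2}.
\end{equation}
Since $\sum_{n\ge1}|\alpha_n|^2=|y|^2\to0$, the solution condenses. To realize given values $N,E>0$, run \eqref{eq:flow} backwards, for a time less than $\pi/\Omega$, from
\[
U=\begin{pmatrix}\sqrt N\\0\end{pmatrix},\qquad
W=\frac1{\sqrt s}\begin{pmatrix}\sqrt\sigma\\1\end{pmatrix},\qquad\text{for which}\qquad
L=\begin{pmatrix}N+\sigma E&\sqrt\sigma E\\ \sqrt\sigma E&E\end{pmatrix}.
\]

\subsection{Blow-up of Sobolev norms and structure formation}

Two expansions serve for both families. The function $e^{-\eps}=q(1-q)^\sigma/x_c$ has a nondegenerate maximum at $q=1/s$, and Taylor's formula gives
\begin{equation}\label{eq:eps}
\eps\sim\frac{s}{2\sigma}(1-sq)^2 .
\end{equation}
Next, for real $\kappa\notin\{1,2,\dots\}$, $\Re\lambda>0$ and $|\lambda|<2\pi$, one has \cite[25.12.12]{DLMF}
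\begin{equation}\label{eq:Li}
\sum_{n\ge1}n^{-\kappa}e^{-n\lambda}=\Gamma(1-\kappa)\,\lambda^{\kappa-1}+\big(\text{a function analytic in }|\lambda|<2\pi\big).
\end{equation}

By \eqref{eq:sin} and \eqref{eq:eps}, $\eps\sim\frac12s\sigma N^2E^2\tau^4$. Since $c/p=yv/z$, we also have $\rho^2\sim a\sigma E(1-sq)\sim E\sqrt{\eps/\pi}$. For $\xi>1/2$, \eqref{eq:tail} and \eqref{eq:Li} then give
\[
(H^\xi)^2\sim\rho^2\sum_{n\ge1}n^{2\xi-3/2}e^{-n\eps}\sim\frac{E\,\Gamma(2\xi-1/2)}{\sqrt\pi}\;\eps^{1-2\xi}.
\]
This proves Theorem~\ref{th:Z}(ii). The cascade is dual: $N$ collects in the mode $0$, while the conserved energy $E$ leaves every finite set of modes.

For the profile, the differences $\ell_n-n^{-3/4}$ are summable. So \eqref{eq:Li}, with $\lambda=\eps/2-i\eta$, gives uniformly in $\theta$
\[
u=b+e^{i\psi}\,\Gamma(1/4)\,\rho\,(\eps/2)^{-1/4}\,(1-2i\eta/\eps)^{-1/4}+O(\rho).
\]
Here $|b|\to\sqrt N$, $\rho\to0$ and $\rho(\eps/2)^{-1/4}\to(2/\pi)^{1/4}\sqrt E$. At $t=T$, \eqref{eq:UW} reads $i\dot y=sE\,b\bar vz$. Hence $yv/z\sim i\sigma E\tau\,b(T)$ and $e^{i\psi}\to i\,b(T)/\sqrt N$. This proves (iii) and completes Theorem~\ref{th:Z}.\qed

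\section{The Y-Hamiltonian systems: $-5/2$-cascades \& a common flow}

\subsection{The invariant manifold}

For complex $\nu\neq0$, the symmetry $\alpha(t)\mapsto\nu\alpha(|\nu|^2t)$ multiplies $b$ and $y$ by $\nu$, and it respects the statement of Theorem~\ref{th:Y}. We use it to arrange that $y=v$ initially.

\begin{proposition}\label{prop:Y}
Let $(b,z,v)$ solve
\begin{equation}\label{eq:Y}
i\dot b=(|b|^2+2|v|^2)\,b+\bar zv^2,\qquad i\dot z=\bar b\,v^2,\qquad i\dot v=|b|^2v+bz\bar v,
\end{equation}
with $|v|^2+|z|^2=1$ initially. This solution is global. For every $s>1$, the state \eqref{eq:coord} with $y=v$ solves the Y-system as long as $|z|^2<1/s$.
\end{proposition}

\begin{proof}
With $\zeta=\bar b\bar zv^2$, each of $|b|^2$, $|z|^2$ and $-|v|^2$ has derivative $2\Im\zeta$. So $|v|^2+|z|^2$ and $|b|^2-|z|^2$ are constant, and the solution is bounded and global. The Y-system reads
\[
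i\dot b=\sum_{m\ge0}\frac{A_m}{d_m}\bar\beta_mQ_m,\qquad
i\dot\beta_n=\bar b\,Q_n+2d_n\,b\sum_{m\ge1}A_m\bar\beta_m\beta_{n+m}\quad(n\ge1).
\]
Take $y=v$, so that $\beta_n=z^{n-1}v^{2d_n}$. By \eqref{eq:w} and \eqref{eq:Q}, the right side of the second equation is
\[
\Big(2d_n\,\frac{|b|^2v+bz\bar v}{v}+(n-1)\frac{\bar bv^2}{z}\Big)\beta_n,
\]
which equals $i\dot\beta_n$ by \eqref{eq:Y}. Next, $|\alpha_m|^2=(1-q)w_m/d_m$, and \eqref{eq:conv} gives $\sum(m-1)w_m/d_m=F=q/(1-q)$. Therefore
\begin{equation}\label{eq:momY}
\sum_{m\ge1}d_m|\alpha_m|^2=|v|^2,\qquad \sum_{m\ge1}(m-1)|\alpha_m|^2=|z|^2 .
\end{equation}
By \eqref{eq:Q}, the right side of the first equation is thus $|b|^2b+2|v|^2b+\bar zv^2=i\dot b$.
\end{proof}

The parameter $s$ is absent from \eqref{eq:Y}. It only sets the level $q=1/s$ at which blow-up occurs.

\subsection{$-5/2$-cascades}

Adding the two identities \eqref{eq:momY} shows that our normalization is $K=1$. The second of them gives $|b|^2=q+\delta=B(q)$, where $\delta=N-E$. In particular $B(1/s)>0$, that is, $E<E_c$. Put
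\[
R(q)=q(q+\delta)(1-q)^2=|\zeta|^2,\qquad G(q)=\tfrac12(q+\delta)^2+2(q+\delta)(1-q).
\]
By \eqref{eq:NEH} and \eqref{eq:momY}, $\Ham=\frac i2(\bar b\dot b+2\bar v\dot v+\bar z\dot z)=G(q)+2\Re\zeta$. Equations \eqref{eq:Y} give
\[
\dot q=2\Im\zeta,\qquad \dot\zeta=i\big(G'(q)\,\zeta+R'(q)\big).
\]
It follows that $G+2\Re\zeta$ is constant and that
\begin{equation}\label{eq:q}
\dot q^{\,2}=P(q),\qquad \ddot q=\tfrac12P'(q),\qquad P=4R-(\Ham-G)^2=\tfrac74q^4+\cdots,
\end{equation}
where $P$ is the polynomial \eqref{eq:P}. Note that $P\le0$ at the zeros $0$, $-\delta$ and $1$ of $R$, and that $q(t)\ge q_-:=\max(0,-\delta)$.

If $P<0$ just to the left of $1/s$, then $q$ stays away from $1/s$. The solution is then global, with bounded Sobolev norms.

Otherwise $P>0$ just to the left of $1/s$. Since $P(q_-)\le0$ and $P(1)\le0$, the quartic has two roots $r'\le r$ below $1/s$ and two roots in $[1/s,\infty)$, counted with multiplicity. The largest root is at least $1$, so $1/s$ is not a multiple root. The interval $[r',r]$ contains both $0$ and $-\delta$. The equality $r'=q_-$ would force $\delta=0$ and $P(0)=-\Ham^2=0$. But then $P=q^3(7q-8)/4$, which is negative near $1/s$. Hence $r'<q_-\le r$. So $r$ is a simple root, and $q(t)\ge r$ because $P<0$ on $(r',r)$. By \eqref{eq:q}, $q$ reaches $1/s$ at a finite first time $T>0$, after at most one turn, at $r$.

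Blow-up therefore occurs exactly when $P(1/s)>0$, or when $P(1/s)=0>P'(1/s)$. These are cases (a) and (b), and \eqref{eq:q} gives, respectively,
\begin{equation}\label{eq:rate}
\frac1s-q\sim\sqrt{P(1/s)}\;\tau,\qquad\qquad \frac1s-q\sim\tfrac14|P'(1/s)|\,\tau^2 .
\end{equation}
To realize given values with $0<E<E_c$ and $S_-<S<S_+$, scale to $K=1$ and choose $q$ slightly below $1/s$, so that $B(q)>0$ and $P(q)>0$. Take $z=\sqrt q$, $v=\sqrt{1-q}$, $|b|^2=B(q)$, and choose the phase of $b$ so that $2\Re\zeta=\Ham-G(q)$. Together with the example in Section~\ref{sec:ex}, this proves Theorem~\ref{th:Y}(i).

\subsection{Blow-up of Sobolev norms and structure formation}

The variables $b,z,v$ are smooth across $t=T$. The three limits in Theorem~\ref{th:Y}(ii) are obtained by setting $q=1/s$ in
\[
|b|^2=B(q),\qquad |\alpha_n|^2=K(1-q)\frac{w_n}{d_n},\qquad \rho^2=\frac{2a}{\sigma}\,\frac{K(1-q)^2}{q},
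\]
where we have restored $K$. By \eqref{eq:tail}, the norms with $\xi<3/4$ are bounded and $(H^{3/4})^2\sim\rho^2\log(1/\eps)$. For $\xi>3/4$, \eqref{eq:Li} gives
\[
(H^\xi)^2\sim\rho^2\,\Gamma(2\xi-3/2)\,\eps^{3/2-2\xi}.
\]
By \eqref{eq:eps} and \eqref{eq:rate}, $\eps\sim C\tau^2$ in case (a) and $\eps\sim C\tau^4$ in case (b). This proves (ii).

Since $\ell_n=n^{-5/4}+O(n^{-9/4})$ is summable, $u(t,\cdot)$ converges uniformly to $b+\rho e^{i\psi}\sum\ell_ne^{in\eta}$, with all parameters taken at $T$. The remainder $O(n^{-9/4})$ contributes a $C^1$ function of $\eta$. The main term is given by \eqref{eq:Li} with $\kappa=5/4$ and $\lambda\to-i\eta$. This proves (iii).\qed

In case (a) the singularity also passes to $|u|^2$. Indeed, $\Im\big(e^{-i\psi}u(T,\theta_*)\big)=-|b|\Im\zeta/|\zeta|\neq0$, so $u(T,\theta_*)\ne0$. Hence $|u(T,\theta_*+\eta)|^2-|u(T,\theta_*)|^2=c_\pm|\eta|^{1/4}+O(|\eta|^{1/2})$ as $\eta\to0^\pm$. The constants $c_\pm$ are not both zero, because $e^{i\pi/8}$ and $e^{-i\pi/8}$ are linearly independent over $\mathbb R$.

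\subsection{An explicit solution}\label{sec:ex}

Take $(b,z,v)=(1/\sqrt2,0,1)$ at $t=0$. This is the two-mode datum of \cite{BG}, with $E=4N/(s+5)$. Here $\delta=1/2$, $\Re\zeta=-\frac34q(1-q)$ and $P=\frac14q(1-q)^2(8+7q)$. Thus $F=q/(1-q)$ obeys $\dot F^2=2F+\frac{15}4F^2$, with $\ddot F(0)=1$. By \eqref{eq:Y}, the phases of $z$ and $v$ have derivatives $\frac34(1-q)$ and $\frac14(1-q)-\frac34$, and $b=\bar\zeta/(z\bar v^2)$. With $\omega=\sqrt{15}/4$, we obtain for $t\ge0$
\begin{equation}\label{eq:ex}
\begin{gathered}
\frac q{1-q}=\frac8{15}\sinh^2\omega t,\qquad
\chi:=\frac14\int_0^t(1-q)\,dt'=\frac1{\sqrt7}\operatorname{artanh}\Big(\sqrt{\tfrac7{15}}\tanh\omega t\Big),\\
z=-i\sqrt q\,e^{3i\chi},\qquad v=\sqrt{1-q}\,e^{i(\chi-3t/4)},\qquad
b=\tfrac14\big(\sqrt{8+7q}-3i\sqrt q\big)e^{-i(\chi+3t/2)} .
\end{gathered}
\end{equation}
This one trajectory gives a cascade for every $s>1$, at the time $T=\omega^{-1}\operatorname{arsinh}\sqrt{15/(8\sigma)}$.

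\section{Discussion and conclusions}

In the coordinates \eqref{eq:coord}, both cascades come from finite-dimensional flows that are smooth for all time. The singularity lies entirely in the map from those flows to the modes, which loses its exponential decay at $q=1/s$.

This also accounts for the contrast between the two families. For Z, the constraint \eqref{eq:constr} prevents $q$ from exceeding $1/s$. An orbit can only touch that level, and it does so exactly when the excited modes are empty. Blow-up thus requires an equality among the conserved quantities, and it always brings condensation. The flow \eqref{eq:Y} does not depend on $s$, and an open set of its orbits crosses the level transversally, with all modes excited.

Biasi and G\'erard ask whether the Z-systems have a Lax pair or larger invariant manifolds. Our argument is confined to the manifold \eqref{eq:man} and leaves both questions open. The conserved matrix $L$ may be a useful starting point for them.

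\appendix
\section{Proof of Proposition \ref{prop:wp}}\label{app}

Write $\jb n=n+1$ and $\|\alpha\|_*=\sum\jb n|\alpha_n|$, so that $\|\alpha\|_*\lesssim H^\xi$. Stirling's formula gives $f_nf_m/f_{n+m}\lesssim\big(\jb{n+m}/(\jb n\jb m)\big)^{3/4}$. Since $\jb{n+m}\le\jb n\jb m$, both families satisfy
\[
|C_{nmkj}|\lesssim\jb{n+m}\le\jb k\jb j\qquad(n+m=k+j).
\]

\emph{Uniqueness.} Let $h$ be the difference of two solutions. Then $i\dot h_n$ is the average, over the states $g$ on the segment joining them, of
\[
\sum C_{nmkj}\big(2\bar g_mg_kh_j+\bar h_mg_kg_j\big).
\]
Multiply by $\bar h_n$ and sum over $n$. The sums converge absolutely, with bounds uniform in time. The first contribution is real, by the symmetries of the couplings. The second is $O(\|g\|_*^2\|h\|_{\ell^2}^2)$, by the Cauchy--Schwarz inequality. Taking imaginary parts and applying Gronwall's lemma gives $h=0$.

\emph{Existence.} We follow the energy argument of \cite{BG}. Truncate the system to finitely many modes. The truncated solution is global, since it conserves $N$. By symmetry,
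\[
\frac d{dt}(H^\xi)^2=\frac12\Im\sum C_{nmkj}\big(\jb n^{2\xi}+\jb m^{2\xi}-\jb k^{2\xi}-\jb j^{2\xi}\big)\bar\alpha_n\bar\alpha_m\alpha_k\alpha_j .
\]
It suffices to bound the terms with $m\le n$ and $j\le k$. There $\jb n$ and $\jb k$ are comparable and $|n-k|=|m-j|$. By the mean value theorem the bracket is $O(\jb n^{2\xi-1}|m-j|)$, so the whole coefficient is $O(\jb n^\xi\jb k^\xi\jb m\jb j)$. Hence
\[
\Big|\frac d{dt}(H^\xi)^2\Big|\lesssim\|\alpha\|_*^2\,(H^\xi)^2\lesssim(H^\xi)^4 .
\]
This bounds $H^\xi$, and then each $\dot\alpha_n$, on a time interval independent of the truncation. Since $\xi>3/2$, the tails of $\|\alpha\|_*$ are uniformly small. By the Arzel\`a--Ascoli theorem, a subsequence of the truncated solutions converges in $\|\cdot\|_*$, uniformly in time. Each right side of \eqref{eq:res} is continuous in this norm, and so are $N$, $E$ and $\Ham$. The equations and the conservation laws therefore pass to the limit.\qed

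\begin{thebibliography}{99}

\bibitem{BG} A.~Biasi and P.~G\'erard, \emph{Energy cascades and condensation via coherent dynamics in Hamiltonian systems}, arXiv:2412.03663.

\bibitem{GG} P.~G\'erard and S.~Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 761--810.

\bibitem{Xu} H.~Xu, \emph{Large-time blowup for a perturbation of the cubic Szeg\H{o} equation}, Anal. PDE \textbf{7} (2014), 717--731.

\bibitem{BE} A.~Biasi and O.~Evnin, \emph{Turbulent cascades in a truncation of the cubic Szeg\H{o} equation and related systems}, Anal. PDE \textbf{15} (2022), 217--243.

\bibitem{Biasi} A.~Biasi, \emph{Exact solutions for a coherent phenomenon of condensation in conservative Hamiltonian systems}, arXiv:2401.15083.

\bibitem{BCEI} A.~Biasi, B.~Cownden, O.~Evnin and A.~Iturbe Jabaloyes, \emph{Coherent energy cascades in nonlinear disordered Hamiltonians}, arXiv:2609.36009.

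\bibitem{GKP} R.~L.~Graham, D.~E.~Knuth and O.~Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison--Wesley, 1994.

\bibitem{Dwass} M.~Dwass, \emph{The total progeny in a branching process and a related random walk}, J. Appl. Probab. \textbf{6} (1969), 682--686.

\bibitem{GG2} P.~G\'erard and S.~Grellier, \emph{An explicit formula for the cubic Szeg\H{o} equation}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2979--2995.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
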